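\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title[Lifting and the inverse Galois problem]
{Lifting and the inverse Galois problem: simply connected groups of types $A_n$, $B_n$, $C_n$, $D_n$, $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Earlier work}

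Fix a prime $\ell$ and a Dynkin diagram. Are infinitely many of the corresponding finite groups of Lie type in characteristic $\ell$ Galois groups over one number field?

The rigidity method realizes most of these groups, but over a cyclotomic field that varies with the group. Its extensions to many branch points give realizations over $\Q$, but then the rank grows with the degree of the finite field (see \cite{MM} and \cite{Ne}).

With both the rank and the base field fixed, Wiese \cite{W} treated type $A_1$ by means of modular forms. Khare, Larsen and Savin treated type $C_n$ in \cite{KLS1} and types $B_n$ and $G_2$ in \cite{KLS2}. They construct an automorphic representation with a tame local parameter whose image lies in every normal subgroup of small index of the global image, and apply the theorem of Larsen and Pink \cite{LP}. These results are over $\Q$. They concern simple or adjoint groups, and types whose Weyl group contains $-1$. For results in which the exponent is fixed and $\ell$ varies, see \cite{DW} and \cite{ADSW}.

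\subsection{Main theorem}

We show that over a CM field the question has a positive answer for all untwisted types other than $F_4$ and $E_8$, in every characteristic. The groups realized are the simply connected ones, so their simple quotients are realized too. By a CM field we mean a totally imaginary quadratic extension $F$ of a totally real number field $F^+$.

\begin{Thm}\label{main}
Let $G$ be one of the split simply connected almost simple groups
\[
\SL_n,\quad \Sp_{2n},\quad \Spin_n,\quad E_6,\quad E_7,
\]
with centre $Z$ and Coxeter number $h$. Let $F$ be a CM field, $\ell$ a prime, and $e=[F(\zeta_\ell):F]$. If $|Z|$ and $e$ are both even and $e\le h$, let $F^\sharp$ be the quadratic extension of $F$ in $F(\zeta_\ell)$. Otherwise let $F^\sharp=F$.

For every positive integer $t$ there are a positive multiple $k$ of $t$ and an extension $L$ of $F^\sharp$, Galois over $F^+$, such that
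\[
\Gal(L/F^\sharp)\cong G(\F_{\ell^k}).
\]
\end{Thm}

Put $K_2=\Q(i)$, put $K_\ell=\Q(\sqrt{-\ell})$ if $\ell\equiv3\pmod 4$, and put $K_\ell=\Q(i,\sqrt\ell)$ if $\ell\equiv1\pmod4$.

\begin{Cor}\label{cor}
Let $\ell$ be a prime and $t$ a positive integer. Each of the following holds for infinitely many multiples $k$ of $t$.
\begin{enumerate}
\item If $G$ is split, simply connected and almost simple, and not of type $F_4$ or $E_8$, then $G(\F_{\ell^k})$ and its simple quotient are Galois groups over $K_\ell$.
\item If $G$ is $\SL_{2n+1}$ or simply connected of type $E_6$, and $K$ is any number field containing a CM field, then $G(\F_{\ell^k})$ and its simple quotient are Galois groups over $K$.
\item If $G$ is as in Theorem \ref{main}, then $G(\F_{\ell^k})$ is a normal subgroup of index $[K_\ell:\Q]\le4$ in a Galois group over $\Q$.
\end{enumerate}
\end{Cor}

This falls short of the ultimate goal in that we do not realize the simple groups of types $A_n$, $D_{2n+1}$ and $E_6$ over $\Q$ itself, and we do not prescribe $k$ exactly. Section \ref{last} describes the obstacles.

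\subsection{Sketch of proof}

For spin and exceptional groups we do not have the functorial lifts that the method of \cite{KLS2} would require. Instead we lift a mod $p$ representation with values in $G$ to characteristic zero, and use a minuscule representation of $G$ to place the lift in a compatible system. This is the lifting method of Khare and Wintenberger \cite{KW}. It was carried out for $E_6$ by Boxer, Calegari, Emerton, Levin, Madapusi Pera and Patrikis \cite{BCELMP}, and for odd spin groups by Patrikis and Tang \cite{PT}. Following \cite{BCELMP}, we start from a finite subgroup of the normalizer of a torus and use a Steinberg place to enlarge the monodromy.

The resulting system has large image for most primes. At the given prime $\ell$ its residual image might still normalize a torus. The device of \cite{KLS2} does not exclude this, because it needs a place that splits in all extensions of small degree, and the initial representation is built from such extensions. We therefore lift twice.

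\begin{enumerate}
\item The first lift has an inertia element of large order in general position. This element eventually controls both the exponent $k$ and the form of the finite group.
\item We move to a second prime $p$ at which the residual image is $G(\F_p)$, a group without small quotients. The vanishing of an adjoint Selmer group shows that oddness survives the change of prime.
\item We lift again, adding several Steinberg places and one place of Coxeter type. The latter forces the image modulo $\ell$ to contain some $G(\F_{\ell^k})$. The former remove the remaining abelian quotient, as the place $2$ does in \cite{KLS2} when $\ell\equiv3,5\pmod 8$.
\end{enumerate}

\section{Reductive groups}

Let $G$ be as in Theorem \ref{main}, viewed as a Chevalley group over $\Z$. Let $\fg$ be its Lie algebra and $T$ a split maximal torus, with character and cocharacter lattices $X$ and $Y$. Let $\Phi$ be the root system, $W$ the Weyl group, and $\eta\in Y$ the sum of the positive coroots.

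We fix one or two minuscule representations $r_i:G\to\GL_{N_i}$ as in the table, and put $r=\bigoplus r_i$. The last column gives a solvable subgroup of $W$ that is transitive on the weights of each $r_i$.
\[
\begin{array}{|c|c|c|}\hline
\text{type}& r_i&\text{subgroup of }W\\ \hline
A_n,\ C_n&\text{standard}&\text{generated by a Coxeter element}\\
B_n&\text{spin}&\text{sign changes}\\
D_n&\text{both half-spin}&\text{even sign changes}\\
E_6&27&\text{a Sylow $3$-subgroup}\\
E_7&56&\{\pm1\}\times \mathrm{AGL}_1(\F_8)\subset\{\pm1\}\times S_8\\ \hline
\end{array}
\]
The weights of $r$ generate $X$. The weights of $r_i$ are the vertices of a simplex, a cross-polytope, a cube, a half-cube, or one of the Gosset polytopes $2_{21}$ and $3_{21}$. In each case the group of linear maps preserving the set of weights of every $r_i$ is exactly $W$.

Let $\theta$ be the Chevalley involution, $\theta(x_\alpha(u))=x_{-\alpha}(-u)$, and put $\cG=G\rtimes\langle\theta\rangle$. Then $\theta$ inverts $T$, and $\dim\fg^\theta=|\Phi^+|$ away from characteristic $2$. In a suitable weight basis, $r_i(\theta(g))={}^tr_i(g)^{-1}$.

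The elements $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ are fixed by $\theta$ and generate an extension of $W$ by an elementary abelian $2$-group. Let $P\subset G(\Z)$ be the inverse image there of the subgroup in the table. It is a finite solvable group commuting with $\theta$.

\begin{lemma}\label{coxeter}
Let $\kappa$ be an algebraically closed field and $p\nmid|W|$ a prime invertible in $\kappa$. Let $q$ have order $h$ modulo $p$. Suppose that $x,\varphi\in G(\kappa)$ satisfy $\varphi x\varphi^{-1}=x^q$, and that the semisimple part of $x$ has order $p$. Then $x$ has order $p$, and the only connected closed subgroup of maximal rank containing $x$ and $\varphi$ is $G$.
\end{lemma}

\begin{proof}
We may assume that the semisimple part $s$ of $x$ lies in $T[p]\cong Y/pY$. Since $s$ and $s^q$ are conjugate, $w(s)=s^q$ for some $w\in W$. As $p\nmid|W|$, any such $w$ has a primitive $h$-th root of unity as a complex eigenvalue. It is therefore a Coxeter element \cite{Sp}.

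If a reflection $\sigma$ fixed $s$, then $w$ and $w\sigma$ would both be Coxeter elements, although their determinants differ. So no root is trivial on $s$. Since $G$ is simply connected, the centralizer of $s$ is $T$. Hence $x=s$, and $\varphi$ normalizes $T$ and induces a Coxeter element $w$.

Let $H$ be connected of maximal rank and contain $x$ and $\varphi$. Then $T\subset H$, and the Weyl group $W'$ of $H$ is a reflection subgroup of $W$ containing $w$. We claim that $W'=W$.

If $\Phi$ is simply laced, then $(1-w)X$ is the root lattice. So the roots belonging to $W'$ span the root lattice. They are then all its vectors of norm $2$, and $W'=W$. In types $B_n$ and $C_n$, the element $w$ is a negative $n$-cycle. So the reflections of $W'$ connect all $n$ coordinates and include a sign change, and again $W'=W$.

The reductive quotient of $H$ thus has $|\Phi|$ roots, and $\dim H\ge\dim G$.
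\end{proof}

\begin{lemma}\label{principal}
Work over an algebraically closed field of characteristic zero. Let $H\subset\prod\GL_{N_i}$ be connected and reductive with maximal torus $r(T)$. Suppose that its Lie algebra contains a nilpotent element $N$ with the Jordan type that a regular nilpotent element of $\fg$ has in $r$. Then $H$ is conjugate to $r(G)$ in $\prod\GL_{N_i}$, and $N$ is regular.
\end{lemma}

\begin{proof}
Let $\Phi'\subset X$ be the root system of $H$, and let $\alpha'\in\Phi'$. The reflection in $\alpha'$ preserves the weights of each $r_i$, so it is the reflection in some $\alpha\in\Phi$. Choose a weight $\mu$ of $r_1$ with $\langle\mu,\alpha^\vee\rangle=1$. The $\alpha'$-string from $\mu$ to $\mu-\alpha$ consists of weights of $r_1$, and these all have the same length. Hence $\alpha'=\pm\alpha$. So $\Phi'\subset\Phi$, with the same coroots.

Give $Y$ the $W$-invariant norm $|y|^2=\sum_\mu\langle\mu,y\rangle^2$, where $\mu$ runs over the weights of $r$. Let $\eta'$ be the sum of the positive coroots of $H$, and let $\nu$ be the dominant Jacobson--Morozov cocharacter of $N$. By hypothesis $|\nu|=|\eta|$.

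The simple roots of $H$ take values between $0$ and $2$ on $\nu$. Thus $\nu$ and $\eta'-\nu$ are dominant elements in the span of the coroots of $H$. This gives $|\nu|\le|\eta'|$, with equality only if $N$ is regular.

Choose the positive roots of $G$ so that $\eta'$ is dominant. Then $\eta=\eta'+\beta$, where $\beta$ is the sum of the positive coroots not belonging to $H$. Hence $|\eta|^2\ge|\eta'|^2+|\beta|^2$. It follows that $\beta=0$, so that $\Phi'=\Phi$, and that $N$ is regular. Now $H$ and $G$ have the same root datum, and their given representations have the same weights.
\end{proof}

\section{A group-theoretic criterion}

Fix $\ell$ and $t$. We use the following form of \cite[Theorems 0.5 and 0.6]{LP}. The adjoint group $G^{\rm ad}$ over $\bar\F_\ell$ has a finite-dimensional representation $U$ with this property. If $\Gamma\subset G^{\rm ad}(\bar\F_\ell)$ is finite and every $\Gamma$-stable subspace of $U$ is $G$-stable, then $\Gamma$ lies between the group of fixed points of a Frobenius map and its commutator subgroup.

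Let $\Omega\subset X$ consist of $0$, the roots, and the weights of $r$ and $U$. Let $\Sigma$ be the finite set of non-scalar endomorphisms of $Y$ of the form $w\gamma$. Here $w\in W$, and $\gamma$ is a diagram automorphism (possibly trivial) or, in type $C_2$, the map with $\gamma^2=2$ that defines the Suzuki groups.

By Zsigmondy's theorem there are arbitrarily large primes $a$ and $b$ such that the order of $\ell$ is odd modulo $a$ and divisible by $2t\,\phi(|Z|)$ modulo $b$, where $\phi$ is Euler's function. We take $a,b>\ell|W|$ and put $m=ab$. Call $y\in Y/mY$ \emph{good} if
\begin{itemize}
\item the residues $\langle\mu,y\rangle$, for $\mu\in\Omega$, are distinct;
\item modulo each of $a$ and $b$, the vector $y$ is nonzero and is not an eigenvector of any element of $\Sigma$.
\end{itemize}

The proportion of vectors that are not good is $O(1/a+1/b)$. At most $(\dim r)!$ vectors give the same multiset of residues $\langle\mu,y\rangle$ as $\mu$ runs over the weights of $r$. So, if $a$ and $b$ are large, we can fix $y_0$ such that every vector with the same multiset as $y_0$ is good.

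Over an algebraically closed field of characteristic not dividing $m$, call an element $g$ of $G$ \emph{generic} if $r(g)$ has the characteristic polynomial of $r(y_0(\zeta))$ for some primitive $m$-th root of unity $\zeta$. The semisimple part of $g$ is then conjugate to $y(\zeta)$ with $y$ good.

As in \cite{KLS2}, $\Gamma^d$ denotes the intersection of the normal subgroups of $\Gamma$ of index at most $d$.

\begin{Prop}\label{criterion}
Let $\Gamma\subset G(\bar\F_\ell)$ be a finite group containing a generic element. Suppose that $\Gamma^{|W|}$ contains elements $x$ and $\varphi$ as in Lemma \ref{coxeter}. Then there is $Q=\ell^k$, with $2t\,\phi(|Z|)$ dividing $k$, such that after conjugation
\[
G(\F_Q)\subset\Gamma\subset\{g\in G(\bar\F_\ell): g^{-1}\Fr_Q(g)\in Z(\bar\F_\ell)\}.
\]
Here $\Fr_Q$ is the standard split Frobenius map.
\end{Prop}

\begin{proof}
A finite group contains the semisimple parts of its elements. So we may assume that $\Gamma$ contains $\tau=y(\zeta)$ with $y$ good.

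Let $H\subset G$ be the stabilizer of a $\Gamma$-stable subspace of $U$. The eigenspaces of $\tau$ on $U$ are the weight spaces, so $T\subset H$. It follows that $H/H^\circ$ is a subquotient of $W$. Hence $\Gamma^{|W|}\subset H^\circ$, and Lemma \ref{coxeter} gives $H=G$.

The theorem of Larsen and Pink now provides a Frobenius map $\mathcal F$, which we lift to $G$. Every $g\in\Gamma$ satisfies $g^{-1}\mathcal F(g)\in Z$. Since $m$ is prime to $|Z|$, we have $\mathcal F(\tau)=\tau$.

A conjugate of $\mathcal F$ preserves $T$ and acts on $Y$ by $Q\gamma$, where $Q$ is a power of $\ell$ and $\gamma$ is as above. The conjugacy class of $\tau$ is stable under this map, so $Qw\gamma y=y$ for some $w\in W$. Because $y$ is good, $w\gamma$ is a scalar. This excludes the Suzuki case and gives $w\gamma=\pm1$ and $Q\equiv\pm1\pmod m$, with the same sign.

The order of $\ell$ modulo $a$ is odd, so the sign is $+$. Thus $\gamma=1$, and the congruence modulo $b$ gives the divisibility of $k$. Finally, after conjugation $G(\F_Q)\subset\Gamma\cdot Z$. Since $G(\F_Q)$ is perfect, it lies in $\Gamma$.
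\end{proof}

\section{Local parameters}

For a field $K$ we write $\Gal_K$ for its absolute Galois group. In this section $p>|W|$ is a prime, and $K$ is a local field with residue field of order $q$ prime to $p$. Let $\sigma$ generate tame inertia, and let $\Fr$ be a Frobenius lift, so that $\Fr\,\sigma\,\Fr^{-1}=\sigma^q$.

We write $\rho\sim\rho'$ if two lifts of a residual representation lie on a common irreducible component of the generic fibre of its lifting ring. For $G$-valued lifts this implies that each element of inertia has the same characteristic polynomial in $r_i\circ\rho$ and in $r_i\circ\rho'$ \cite[Lemma 1.3.4]{BLGGT}. We use two kinds of tame lifts.

\smallskip\noindent
\emph{Coxeter lifts.} Suppose that $q$ has order $h$ modulo $p$. Let $\dot w\in G(\Z)$ represent a Coxeter element $w$. Every primitive $h$-th root of unity is an eigenvalue of $w$, so there is $s\in T(\bar\Z_p)$ of order $p$ with $w(s)=s^q$. Then
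\[
\sigma\mapsto s,\qquad\Fr\mapsto\dot w
\]
lifts the unramified mod $p$ representation $\Fr\mapsto\dot w$.

\smallskip\noindent
\emph{Steinberg lifts.} Suppose that $q\equiv1\pmod p$. Take $\sqrt q\in1+p\Z_p$, and let $N_0$ be the sum of the simple root vectors. Then
\[
\sigma\mapsto\exp(pN_0),\qquad\Fr\mapsto\eta(\sqrt q)
\]
lifts the trivial representation.

\smallskip
For any prime $l\nmid q$, call a representation $\Gal_K\to G(\bar\Q_l)$ \emph{Steinberg} if inertia acts unipotently with regular monodromy operator. The centralizer of $N_0$ is the product of $Z$ and a subgroup of the unipotent radical of the Borel subgroup. So in a Steinberg representation the semisimple part of Frobenius is conjugate to $z\,\eta(\sqrt q)$ for some $z\in Z$.

\begin{lemma}\label{steinberg}
Let $\rho$ be a Steinberg lift and $\rho'\sim\rho$. If the Weil--Deligne representation of $r_1\circ\rho'$ is pure, then $\rho'$ is Steinberg.
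\end{lemma}

\begin{proof}
On a component containing $\rho$ and $\rho'$, inertia is unipotent, and the monodromy is regular on a dense open subset. On that subset the image of Frobenius in $T/W$ takes finitely many values. It is therefore constant on the component.

We may thus assume that the semisimple part of $\rho'(\Fr)$ is $\eta(\sqrt q)$. The monodromy $N$ of $\rho'$ is then a linear combination of simple root vectors. By purity, a power of $N$ maps the lowest weight line of $r_1$ onto the highest weight line. The difference of these two weights involves every simple root. Hence all coefficients of $N$ are nonzero, and $N$ is regular.
\end{proof}

\section{Global lifts}

Every homomorphism $\rho$ from $\Gal_{F^+}$ to $\cG$ will be continuous and will satisfy $\rho^{-1}(G)=\Gal_F$. We call $\rho$ \emph{odd} if $\dim\fg^{\rho(c)}=|\Phi^+|$ for every complex conjugation $c$.

Each $r_i$ extends, by $\theta\mapsto\jmath$, to a homomorphism from $\cG$ to the group $\cG_{N_i}$ of \cite[\S1.1]{BLGGT}. Thus $r_i\circ\rho|_{\Gal_F}$ is polarized and totally odd in the sense of that paper, and its multiplier is the quadratic character of $F/F^+$.

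Call a prime $p$ \emph{large} if $p>|W|$, $p>2(N_i+1)$ for all $i$, and the trace form of $r_1$ on $\fg$ is nondegenerate modulo $p$. The next proposition is a version of the lifting theorems of \cite{BCELMP} and \cite{PT}. It matters for us that no auxiliary ramification is introduced.

\begin{Prop}\label{lift}
Let $p$ be a large prime that splits completely in $F$. Let $\bar\rho:\Gal_{F^+}\to\cG(\bar\F_p)$ be odd, with each $r_i\circ\bar\rho$ irreducible on $\Gal_{F(\zeta_p)}$. Let $S$ be a finite set of finite places of $F^+$, containing those above $p$ and those where $\bar\rho$ ramifies.

For $v\in S$ let $\rho_v$ be a lift of $\bar\rho|_{\Gal_{F^+_v}}$ to $\cG(\bar\Z_p)$. For $v\mid p$, assume that each $r_i\circ\rho_v$ is crystalline and potentially diagonalizable, with distinct Hodge--Tate weights.

Then $\bar\rho$ has a lift $\rho$ to $\cG(\bar\Z_p)$, unramified outside $S$, with $\rho|_{\Gal_{F^+_v}}\sim\rho_v$ for all $v\in S$ not above $p$. Moreover, the $r_i\circ\rho|_{\Gal_F}$ belong to compatible systems $(r_{i,\lambda})$ of semisimple representations over a number field $E$, with the following properties.
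\begin{enumerate}
\item The $r_{i,\lambda}$ are de Rham, with distinct Hodge--Tate weights bounded independently of $\lambda$. They are crystalline for almost all $\lambda$.
\item At each finite place $w$ of $F$, the Frobenius semisimple Weil--Deligne representation of $r_{i,\lambda}$ is pure and independent of $\lambda$, as long as $w$ and $\lambda$ have different residue characteristics.
\item If $\lambda\nmid p$, then $r_{i,\lambda}$ is unramified above $p$.
\item Over a finite CM extension of $F$, each system is attached to a regular algebraic polarized cuspidal automorphic representation.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mathcal O$ be the ring of integers of a sufficiently large $p$-adic field. For each $v\in S$ choose a component $C_v$ through $\rho_v$. For $v\mid p$ we use the crystalline lifting ring with the Hodge type of $\rho_v$, which is regular. Let $R$ be the ring of deformations of $\bar\rho$ that are unramified outside $S$ and lie on these components.

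The irreducibility hypothesis gives $H^0(F(\zeta_p),\fg)=0$, and $\fg$ is self-dual. For an odd representation with this vanishing and with regular Hodge types, Bellovin and Gee prove that $\dim R\ge1$ \cite[Theorem B]{BG}. To obtain $\rho$, it suffices to show that $R$ is finite over $\mathcal O$.

Let $D$ be the field cut out by $\bar\rho$ and $\zeta_p$. Choose a totally real quadratic extension $F_1^+/F^+$, linearly disjoint from $D$, such that all places above $S$ split in $F_1=FF_1^+$. Restriction and $r_1$ map each $C_v$ into a component $C'_v$ of a lifting ring for $\GL_{N_1}$ over $F_1$. Above $p$ this component contains a potentially diagonalizable point, so all its points are potentially diagonalizable.

Apply the lifting theorem \cite[Theorem 4.3.1]{BLGGT} to local points that lie on $C'_v$ and on no other component. It gives a polarized lift of $r_1\circ\bar\rho|_{\Gal_{F_1}}$ which is unramified outside $S$ and lies on all the $C'_v$. By \cite[Theorem 4.5.1]{BLGGT}, this lift becomes automorphic over a Galois CM extension $F'/F_1$ that is linearly disjoint from $DF_1$.

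Let $R'$ be the polarized deformation ring over $F'$, unramified outside $S$, defined by components containing the images of the $C'_v$. It has an automorphic point, and the residual image is adequate because $p$ is large. By Thorne's finiteness theorem (\cite[Theorem 10.1]{Th1}, \cite[Theorem 2.3.2]{BLGGT}), $R'$ is finite over $\mathcal O$.

The natural map $R'\to R$ is surjective, because it is injective on tangent spaces. Indeed, $\fg$ is a direct summand of $\gl_{N_1}$ by the trace form, and the restriction $H^1(F^+,\fg)\to H^1(F',\fg)$ is injective since $p$ is odd and $H^0(F',\fg)=0$. So $R$ is finite, and $\rho$ exists.

Each $r_i\circ\rho|_{\Gal_F}$ is totally odd, polarized, regular, crystalline and potentially diagonalizable. Its reduction is irreducible over $F(\zeta_p)$. Such a representation is potentially automorphic and lies in a strictly pure compatible system \cite[Theorems 4.5.1 and 5.5.1]{BLGGT}. This gives (1), (2) and (4).

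For (3), descend automorphy through a solvable extension to the decomposition field of a place above $p$. By local-global compatibility at $p$ \cite{Ca}, the automorphic representation is unramified at that place. Hence so is $r_{i,\lambda}$.
\end{proof}

\section{Zariski closure}

\begin{Prop}\label{zariski}
Let $\rho$ be as in Proposition \ref{lift}. Suppose that $\rho(\Gal_F)$ contains a generic element, and that $\rho$ is Steinberg at a place $w$ of $F$. If $\lambda$ and $w$ have different residue characteristics, then there is
\[
\rho_\lambda:\Gal_F\to G(\bar E_\lambda)
\]
with Zariski dense image such that $r_i\circ\rho_\lambda\cong r_{i,\lambda}$ for all $i$. Away from the residue characteristic of $\lambda$, it is Steinberg wherever $\rho$ is.
\end{Prop}

\begin{proof}
Let $H$ be the Zariski closure of $\rho(\Gal_F)$. It is reductive, as each $r_i$ is irreducible on it. After conjugation it contains $y(\zeta)$ with $y$ good. So its Lie algebra is $T$-stable, and $T$ normalizes $H^\circ$. That Lie algebra also contains the regular monodromy operator at $w$. Lemma \ref{principal} gives $H^\circ T=G$. Thus $H^\circ$ is a nontrivial connected normal subgroup of $G$, and $H=G$.

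Let $H_\lambda\subset\prod\GL_{N_i}$ be the Zariski closure of the image of $\bigoplus r_{i,\lambda}$. By theorems of Serre, the component group and the formal character of the monodromy group of a semisimple compatible system do not depend on $\lambda$ (\cite{Se}; see also \cite{Hui}). In type $D$ we apply them to $r_{1,\lambda}\oplus r_{2,\lambda}^{\oplus2}$, so that the multiplicities distinguish the two sets of weights.

It follows that $H_\lambda$ is connected and reductive and, after conjugation, has maximal torus $r(T)$. The Jordan type of the monodromy at $w$ is independent of $\lambda$. By Lemma \ref{principal}, $H_\lambda$ is conjugate to $r(G)$. The last assertion follows from the same lemma and Proposition \ref{lift}(2).
\end{proof}

\section{A residual representation with large image}

\begin{lemma}\label{seed}
There are an odd homomorphism $\rho_0:\Gal_{F^+}\to\cG(\bar\Z)$ with finite image and a place $u\nmid\ell$ of $F^+$, split in $F$, with the following properties. An inertia element at $u$ has generic image. Each $r_i\circ\rho_0|_{\Gal_F}$ is irreducible modulo every prime not dividing $m$.
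\end{lemma}

\begin{proof}
In Shafarevich's theorem on solvable groups one can require the real places to split \cite[\S9.6]{NSW}. So there is a totally real extension $M/F^+$ with group $P$. Identify $\Delta=\Gal(MF/F^+)$ with $P\times\langle\theta\rangle$.

Choose $u\nmid\ell m$ split completely in $MF(\zeta_m)$. By the Grunwald--Wang theorem there is a character $\chi:\Gal_{MF}\to\Z/m\Z$ that is surjective on inertia at one place above $u$ and unramified at the others. Shapiro's lemma turns $\chi$ into a cocycle of $\Gal_{F^+}$ with values in $(\Z/m\Z)[\Delta]$. Apply the $\Delta$-linear map to $T[m]$ that sends $1$ to $\tau=y_0(\zeta_m)$. We obtain
\[
\rho_0:\Gal_{F^+}\to T[m]\rtimes\Delta\subset\cG(\bar\Z),
\]
and an inertia element at $u$ maps to $\tau$.

Complex conjugations map into $T\theta$, whose elements are all conjugate to $\theta$. So $\rho_0$ is odd. The eigenvalues of $\tau$ in $r_i$ are distinct $m$-th roots of unity, and $\rho_0(\Gal_F)$ permutes the weight lines transitively. This gives the irreducibility.
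\end{proof}

\begin{Prop}\label{large}
There are a finite set $S_1$ of finite places of $F^+$, containing $u$ and the places above $\ell$, and infinitely many large primes $p\equiv1\pmod h$, split completely in $F$ and prime to $S_1$, with the following property. There is an odd homomorphism $\rho_1:\Gal_{F^+}\to\cG(\bar\Z_p)$ such that:
\begin{enumerate}
\item $\rho_1(\Gal_F)=G(\Z_p)$;
\item $\rho_1$ is unramified outside $S_1$ and $p$, and an inertia element at $u$ has generic image;
\item above $p$, each $r_i\circ\rho_1$ is crystalline and potentially diagonalizable, with distinct Hodge--Tate weights.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{The first lift.} Choose a large prime $p_0\nmid\ell m$ that splits completely in the field cut out by $\rho_0$. That field is then linearly disjoint from $\Q(\zeta_{p_0})$. Choose a place $v_0\nmid\ell p_0$ of $F^+$ that splits completely in the compositum of the two fields.

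Apply Proposition \ref{lift} to the reduction of $\rho_0$ modulo $p_0$, with the following local lifts. At the ramified places use $\rho_0$ itself. At $v_0$ use a Steinberg lift. Above $p_0$ use $y\circ\varepsilon^{p_0-1}$, where $\varepsilon$ is the cyclotomic character and $y\in Y$ separates the weights of $r$.

By Lemma \ref{steinberg} the global lift is Steinberg above $v_0$. An inertia element at $u$ still has generic image. Proposition \ref{zariski} therefore gives representations $\rho_\lambda$ with dense image for almost all $\lambda$. Let $S_1$ consist of the places used so far and those above $\ell$.

\smallskip
\emph{The image.} After enlarging $E$, we may assume that each $r_{i,\lambda}$ is defined over $E_\lambda$ \cite[Lemma 5.3.1]{BLGGT}. Restrict scalars to obtain a compatible system with rational coefficients. Larsen's theorem \cite[Theorem 3.17]{La} applies to it. For a set of primes of density one, the image of Galois in the adjoint quotient of the connected monodromy group has hyperspecial inverse image in the simply connected cover.

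Take such a prime $p$, sufficiently large, split completely in $E$ and $F$ and congruent to $1$ modulo $h$. Take $\lambda\mid p$. The monodromy group of $\bigoplus r_{i,\lambda}$ is a form of $G$ over $\Q_p$, and it is a direct factor of the simply connected cover just mentioned. So it is unramified. It is also an inner form, because the central characters of the $r_i$ are rational and generate the character group of $Z$. Hence it is split.

The image of $\rho_\lambda$ contains a hyperspecial subgroup up to the centre. Such a subgroup is perfect and is a maximal compact subgroup. So we may assume that $\rho_1=\rho_\lambda$ has image $G(\Z_p)$. Assertions (2) and (3) follow from Proposition \ref{lift}, since crystalline representations of $\Gal_{\Q_p}$ in the Fontaine--Laffaille range are potentially diagonalizable \cite[Lemma 1.4.3]{BLGGT}.

\smallskip
\emph{Extension to $F^+$.} Fix a complex conjugation $c$. Comparing Frobenius traces gives $r_i\circ\rho_1^c\cong r_i\circ\theta\circ\rho_1$ for all $i$. By density, the intertwining operators induce an automorphism of $G$. It is trivial on $Z$, and therefore inner. So
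\[
\rho_1(c\sigma c)=g\,\theta(\rho_1(\sigma))\,g^{-1}
\]
for some $g\in G(\bar\Q_p)$. Residual irreducibility shows that $g\in G(\bar\Z_p)$.

The element $g\theta(g)$ is central, and it acts on $r_i$ by the sign of the conjugate self-duality. This sign can be computed over a CM field where the system is automorphic, since the representation remains irreducible there. It is $+1$ by \cite{BC} (see \cite[Theorem 2.1.1]{BLGGT}). Thus $(g\theta)^2=1$, and $c\mapsto g\theta$ extends $\rho_1$ to $\Gal_{F^+}$.

\smallskip
\emph{Oddness.} Let $V=\gl_{N_1}(\bar\Q_p)$, with $\Gal_{F^+}$ acting through $\rho_1$ and $r_1$. Thorne proved that the adjoint Bloch--Kato Selmer group of a regular algebraic polarized cuspidal representation vanishes if its Galois representation is irreducible over the $p$-cyclotomic tower \cite{Th2}. This hypothesis holds by density, over a field where $r_1\circ\rho_1$ is automorphic. Restriction is injective in characteristic zero, so $H^1_f(F^+,V)=0$.

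For a direct summand $V'$ of $V$, put
\[
\delta(V')=\sum_{v\mid p}\dim\bigl(D_{{\rm dR},v}(V')/{\rm Fil}^0\bigr)-\sum_{v\mid\infty}\dim (V')^{c_v}.
\]
Neither $V'$ nor $(V')^*(1)$ has global invariants. Poitou--Tate duality \cite[II.2.2]{FPR} therefore gives
\[
\delta(V')=\dim H^1_f(F^+,V')-\dim H^1_f(F^+,(V')^*(1))\le0.
\]
For $V'=V$, both sums equal $[F^+:\Q]N_1(N_1-1)/2$, so $\delta(V)=0$. Since $V=\fg\oplus\fg^\perp$ and $\delta$ is additive, $\delta(\fg)=0$. The Hodge--Tate cocharacters are regular, so this says that
\[
\sum_{v\mid\infty}\dim\fg^{c_v}=[F^+:\Q]\,|\Phi^+|.
\]
By Cartan's bound, the fixed space of any involution of $\fg$ has dimension at least $|\Phi^+|$. Hence equality holds for every $v$.
\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $S_1$, $p$ and $\rho_1$ from Proposition \ref{large}. Let $D/F$ be the extension cut out by the reduction $\bar\rho_1$. Its group $G(\F_p)$ is quasisimple, and the simple quotient has order greater than $|W|$.

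\smallskip
\emph{The auxiliary places.} Let $A$ be the maximal abelian extension of $F$ of exponent dividing $|Z|$ that is unramified outside $S_1$. It is finite over $F$. The fields $A(\zeta_\ell)$, $F(\zeta_p)$ and $D$ are linearly disjoint over $F$: the first is unramified above $p$, the second is totally ramified there, and the third has no nontrivial abelian subextension.

For each element of $\Gal(A(\zeta_\ell)/F)$, choose a place of $F$ with that Frobenius which splits completely in $D(\zeta_p)$. We take these places split over $F^+$ and lying over distinct places outside $S_1$ and $p$. Let $S_2$ be the set of places of $F^+$ below them.

Let $B$ be the compositum of the Galois extensions of $F$ of degree at most $|W|$ that are unramified outside $S_1\cup S_2$. It is finite by Hermite's theorem, and the composition factors of its group have order at most $|W|$. So $B$, $F(\zeta_p)$ and $D$ are also linearly disjoint over $F$. Choose a further place $w_0$ of $F$, split over $F^+$, such that
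\begin{itemize}
\item $w_0$ splits completely in $B$;
\item the norm of $w_0$ has order $h$ modulo $p$;
\item $\bar\rho_1(\Fr_{w_0})$ is conjugate to the Coxeter representative $\dot w$.
\end{itemize}

\emph{The second lift.} Apply Proposition \ref{lift} to $\bar\rho_1$. At $S_1$ and above $p$, use the restrictions of $\rho_1$. At $S_2$, use Steinberg lifts. Below $w_0$, use a Coxeter lift.

By Lemma \ref{steinberg}, Proposition \ref{zariski} applies to the new system. Take $\lambda\mid\ell$. The image of $\rho_\lambda$ is compact, so after conjugation it lies in $G(\bar\Z_\ell)$ (see \cite{La}). Let
\[
\bar\rho:\Gal_F\to G(\bar\F_\ell)
\]
be the reduction, and let $\Gamma$ be its image. By Proposition \ref{lift}(2) and (3), $\bar\rho$ has the following properties.
\begin{itemize}
\item It is unramified outside $S_1\cup S_2$, $w_0$ and $w_0^c$.
\item An inertia element above $u$ has generic image.
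\item The images of inertia above $S_2$ are $\ell$-groups.
\item At $w_0$ and $w_0^c$ it is tame, and the image of inertia has order $p$.
\end{itemize}
For the last point, the characteristic polynomials show that the semisimple part of a tame generator has order $p$, and Lemma \ref{coxeter} applies.

Consider a quotient of $\Gamma$ of order at most $|W|$. Since $p>|W|$, the corresponding extension of $F$ is unramified at $w_0$ and $w_0^c$. It therefore lies in $B$, and $w_0$ splits completely in it. So $\Gamma^{|W|}$ contains the image of the decomposition group at $w_0$.

Proposition \ref{criterion} now gives $Q=\ell^k$, with $2t\,\phi(|Z|)$ dividing $k$, such that after conjugation $G(\F_Q)\subset\Gamma$ and
\[
\psi(\sigma)=\bar\rho(\sigma)^{-1}\Fr_Q(\bar\rho(\sigma))
\]
is a homomorphism from $\Gal_F$ to $Z(\bar\F_\ell)$. By the divisibility of $k$, we have $\F_{\ell^2}\subset\F_Q$ and $Z(\bar\F_\ell)\subset G(\F_Q)$.

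\smallskip
\emph{The character $\psi$.} The order of $Z(\bar\F_\ell)$ is prime to $\ell p$. So $\psi$ is unramified outside $S_1$ and factors through $\Gal(A/F)$.

Let $w$ be one of the chosen places above $S_2$, and let $q$ be its norm. We claim that $\psi(\Fr_w)=1$ if the order of $q$ modulo $\ell$ is $1$ or is greater than $h$.

Since $\rho_\lambda$ is Steinberg at $w$, the semisimple part $s$ of $\bar\rho(\Fr_w)$ is conjugate to $s_0=z\,\eta(\sqrt q)$ with $z$ central. As $s_0\in T(\F_Q)$, the element $\Fr_Q(s)=s\,\psi(\Fr_w)$ is conjugate to $s$. So some $\omega\in W$ satisfies
\[
\omega(s_0)=s_0\,\psi(\Fr_w).
\]
If $q\equiv1\pmod\ell$, then $s_0$ is central and the claim follows. Suppose that the order of $q$ exceeds $h$. We have $\alpha(s_0)=q^{{\rm ht}\,\alpha}$ and $|{\rm ht}\,\alpha|\le h-1$ for every root $\alpha$. Thus the simple roots are exactly the roots with $\alpha(s_0)=q$. The element $\omega$ permutes them, so $\omega=1$. This proves the claim.

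The Frobenius elements of the chosen places exhaust $\Gal(A(\zeta_\ell)/F)$. It follows that $\psi$ factors through the cyclic group $\Gal(F(\zeta_\ell)/F)$ of order $e$, and that $\psi=1$ if $e>h$.

Next put $\bar r_i=r_i\circ\bar\rho$, and let $\psi_i$ be the scalar character $r_i\circ\psi$. Raising matrix entries to the $Q$-th power transforms $\bar r_i$ into $\bar r_i\otimes\psi_i$. Since $\bar r_i^{\,c}\cong\bar r_i^\vee$, we deduce that $\bar r_i\otimes\psi_i\psi_i^c\cong\bar r_i$.

The character $\psi_i\psi_i^c$ therefore factors through $\Gamma$, and it is trivial on the perfect group $G(\F_Q)$. That group acts irreducibly in $r_i$, so Schur's lemma gives $\psi_i\psi_i^c=1$. But $F(\zeta_\ell)/F^+$ is abelian, so $\psi_i^c=\psi_i$. Hence $\psi^2=1$.

Thus $\psi$ is trivial if $e$ or $|Z|$ is odd, or if $e>h$. In the remaining case it is trivial on the subgroup of index two in $\Gal(F(\zeta_\ell)/F)$. In all cases $\psi$ is trivial on $\Gal_{F^\sharp}$, and so $\bar\rho(\Gal_{F^\sharp})\subset G(\F_Q)$. This image has index at most two in $\Gamma$, and so it contains the perfect group $G(\F_Q)$.

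Let $L$ be the field cut out by $\bar\rho|_{\Gal_{F^\sharp}}$. It is Galois over $F^+$ because $\bar r_i^{\,c}\cong\bar r_i^\vee$ for all $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Enlarging $t$ gives infinitely many $k$. For fixed $d$ and large $k$, the group $G(\F_{\ell^k})$ has no proper subgroup of index at most $d$. So for large $k$ the realizations persist over any given finite extension of the base field.

Part (2) follows, since $|Z|$ is odd in those cases. For (1) and (3), take $F=\Q(\sqrt{-\ell})$ if $\ell\equiv3\pmod4$, so that $e=(\ell-1)/2$ is odd. Otherwise take $F=\Q(i)$. In both cases $F^\sharp\subset K_\ell$, and $LK_\ell$ is Galois over $\Q$. Type $G_2$ in (1) is the case treated over $\Q$ in \cite{KLS2}.
\end{proof}

\section{On future directions}\label{last}

The CM field is needed for oddness. A group of type $A_n$ with $n\ge2$, of type $D_{2n+1}$ or of type $E_6$ has no inner involution whose fixed space in $\fg$ has dimension $|\Phi^+|$. So the lower bound for $\dim R$ in Proposition \ref{lift} is available only when complex conjugation acts by an outer automorphism. Removing the index in Corollary \ref{cor}(3) for these types would require a different source of Galois representations.

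The groups $F_4$ and $E_8$ have no nontrivial representation in characteristic zero whose weights all have multiplicity one. The theorems of \cite{BLGGT} therefore do not apply to them.

Finally, the generic element forces $k$ to be divisible by a given integer, but it gives no upper bound. Prescribing $k$ exactly would require control of the residue degrees above $\ell$ in the coefficient field of the compatible system.

\end{document}
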